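\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AG}{\mathfrak{A}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ko}{\mathrm{Ko}}
\newcommand{\Muk}{\mathrm{Mu}}
\newcommand{\BH}{\mathrm{BH}}

\title[Maximal finite groups containing $M_{20}$]{K3 surfaces with maximal finite automorphism groups containing $M_{20}$ in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By work of Kondo, Bonnaf\'e--Sarti and Brandhorst--Hashimoto, there are three pairs $(X,G)$ in which $X$ is a complex K3 surface and $G$ is a maximal finite subgroup of $\Aut(X)$ strictly containing the Mathieu group $M_{20}$. We classify these pairs over every algebraically closed field, with no assumption on the surface, on tameness, or on the symplectic part of $G$. In each odd characteristic there are between three and six pairs. In characteristic $2$ there are the Dolgachev--Kondo surface and an explicit one-parameter family of surfaces of Artin invariant $2$. This family carries a symplectic group of order $30\,720$ which does not act on the superspecial surface, and one member carries a group of order $153\,600$.
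\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p\ge0$. If a finite group $G$ acts faithfully on a K3 surface over $k$, its action on the regular $2$-forms gives an exact sequence
$$1\longrightarrow G_s\longrightarrow G\longrightarrow\mu_m\longrightarrow1,$$
and $G_s$ is called the \emph{symplectic part} of $G$. For $p=0$, Mukai \cite{Mu} proved that $|G_s|\le960$, with equality only for $M_{20}$, and Kondo \cite{Ko} proved that $|G|\le3\,840$. Bonnaf\'e and Sarti \cite[Theorems 2.7 and 6.3]{BS} determined the groups strictly containing $M_{20}$ and the surfaces on which they act. So did Brandhorst and Hashimoto \cite{BH}, who also proved the uniqueness of the actions. There are three maximal pairs:
$$(X_\Ko,G_\Ko),\qquad(X_\BH,PG_\BH),\qquad(X_\Muk,PG_\Muk).$$
The whole classification of finite groups in characteristic $0$ is now known \cite{BHo}.

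For $p>0$ the group $M_{20}$ may act wildly, and it need not be normal in $G$. In Theorem~\ref{main} we solve the problem for all $p$. We denote by $X_p$ the \emph{superspecial} K3 surface, that is, the supersingular one of Artin invariant $1$. For $p=2$ and $\lambda\in k$, we denote by $Y_\lambda$ the K3 surface birational to
$$z^2+z=x^4y+xy^4+\lambda xy.$$

\begin{theorem}\label{main}
Up to isomorphism, the pairs $(X,G)$, where $X$ is a K3 surface over $k$ and $G$ is a maximal finite subgroup of $\Aut(X)$ strictly containing a copy of $M_{20}$, are those of the table below. Each row gives exactly one pair in each indicated characteristic, except row $5$, which gives one pair for each value of $\lambda^5\in k^\times$.
\end{theorem}

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{rlllrcc}
\hline
&$p$&$X$&$G$&$|G|$&$m$&$H^2$\\
\hline
1&$p\ne2$&$X_\Ko$&$G_\Ko$&$3\,840$&4&40\\
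2&$p\ne2,5$&$X_\BH$&$PG_\BH$&$1\,920$&2&8\\
3&$p\ne2,3,5$&$X_\Muk$&$PG_\Muk$&$1\,920$&2&4\\
\hline
4&$2$&$X_2$&$\PGL_3(4).2$&$120\,960$&3&14\\
5&$2$&$Y_\lambda$, $\lambda\ne0$&$[2^9].\AG_5$&$30\,720$&1&--\\
6&$2$&$Y_0$&$[2^9].(\AG_5\times5)$&$153\,600$&5&--\\
\hline
7&$3$&$X_3$&$\mathrm{PGU}_4(3)$&$13\,063\,680$&4&4\\
8&$3$&$X_3$&$L_3(4).2_3$&$40\,320$&2&28\\
\hline
9&$5$&$X_5$&$2^4{:}(3\times\AG_5){:}2$&$5\,760$&1&120\\
10&$5$&$X_5$&$M_{20}.2^2$&$3\,840$&2&8\\
\hline
11&$7$&$X_7$&$L_3(4).2_2$&$40\,320$&1&84\\
12&$7$&$X_7$&$2^4{:}\AG_7$&$40\,320$&1&56\\
13&$7$&$X_7$&$L_3(4).2_3$&$40\,320$&2&12\\
\hline
14&$11$&$X_{11}$&$M_{22}$&$443\,520$&1&44\\
\hline
15&$p\ge13$, $(21/p)=-1$&$X_p$&$L_3(4)$&$20\,160$&1&--\\
16&$p\ge13$, $(6/p)=-1$&$X_p$&$2^4{:}\AG_6$&$5\,760$&1&--\\
17&$p\ge13$, $(10/p)=-1$&$X_p$&$2^4{:}\SG_5$&$1\,920$&1&--\\
\hline
\end{tabular}
\end{center}

\medskip
Here $H$ is the ample generator of $\NS(X)^G$, and a dash means that this lattice has rank $2$. For $p>0$, rows 1--3 are the reductions of the three complex pairs.

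The closest earlier results are those of Ohashi and Sch\"utt \cite{OS} and of Friesen \cite{Fr}. Building on Dolgachev--Keum \cite{DKe} and Kondo \cite{Ko2}, the paper \cite{OS} classifies the finite \emph{symplectic} groups on $X_p$; see also \cite{WZ,WZ7}. We use this classification for odd $p$. The paper \cite{Fr} determines the extensions of the \emph{maximal} symplectic groups on $X_p$, and the possible indices $m$ for the Mukai groups on $X_p$ in the tame case. So the groups in rows 4, 7, 9, 11, 12 and 14--17 were known, and so was the tame behaviour of $m$ for $M_{20}$ on $X_p$.

Theorem~\ref{main} removes the restrictions on $X$, on $G_s$ and on $p$, and it determines the actions up to isomorphism. The restrictions matter: rows 5, 6, 8, 10 and 13, for instance, lie outside the scope of those results. We should mention that the full group $\Aut(X_p)$ is described in \cite{DKo} for $p=2$ and in \cite{KS} for $p=3$, and that a group of order $960$ acts on one of Shimada's families of Artin invariant $2$ in characteristic $2$ \cite{Sh}.

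The idea of comparing coinvariant lattices with the Leech lattice is taken from earlier work, in particular \cite{OS,WZ}, and we rely on the computer-assisted table of H\"ohn and Mason \cite{HM}. No further machine computation is needed.

\bigskip
\noindent{\sc Notation.} We write $M=M_{20}=\F_4^2\rtimes\SL_2(4)$. Groups are named as in \cite{At}, $[2^9]$ is a group of order $2^9$, and $2^4{:}\SG_5$ is the maximal subgroup of $M_{22}$ with this name. All actions are faithful.

Lattices are even, and a \emph{root} is a vector of square $-2$. For a lattice $L$ we denote by $(A_L,q_L)$ its discriminant form, by $A_L(\ell)$ the $\ell$-part, and by $O_0(L)$ the kernel of $O(L)\to O(q_L)$. The \emph{length} of $A_L$ is its minimal number of generators. If $L$ is hyperbolic, $W(L)$ is the group generated by the reflections in roots and $O^+(L)$ is the stabilizer of the positive cone. We write $L^G$ for the invariant lattice, $L_G=(L^G)^\perp$, and $x_T$ for the orthogonal projection of $x$ to $T\otimes\mathbb Q$. The form on $\Z/n$ with value $a/n$ on a generator is $\langle a/n\rangle$. The split and the anisotropic integer-valued forms on $(\Z/2)^2$ are $u$ and $v$.

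The stabilizer $\Aut(X,H)$ of a nef and big class $H$ is finite. Every finite subgroup of $\Aut(X)$ lies in a maximal one, and a maximal one equals $\Aut(X,H)$ for any invariant ample class $H$.

\section{K3 surfaces with a faithful action of $M_{20}$}

From now on $p>0$. The group $M$ is perfect, so its actions are symplectic. Its only non-trivial proper normal subgroup is $2^4$, and its proper subgroups have index at least $5$. Its irreducible representations are the representations $\mathbf1,\mathbf3,\mathbf3',\mathbf4,\mathbf5$ of $\AG_5$, and four faithful ones of degree $15$, induced from a Sylow $2$-subgroup. We shall use the following results.

\begin{itemize}
\item[(F1)] If $X$ is supersingular of Artin invariant $\sigma$, then $A_{\NS(X)}$ is a non-split quadratic space of dimension $2\sigma$ over $\F_p$, equal to $v\oplus u^{\sigma-1}$ if $p=2$ \cite{Og,RS}. An automorphism is symplectic if and only if it acts trivially on this space \cite[Theorem 3.1]{OS}.
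\item[(F2)] Let $T$ be negative definite without roots, and let $K\subset O_0(T)$ with $T^K=0$. If the rank of $T$ plus the length of $A_T$ is at most $24$, then $T$ embeds primitively in the negative definite Leech lattice $\Lambda$ (Marquand--Muller; see \cite[Lemma 1.1]{Zh}). Then $T=\Lambda_K$, and $O_0(T)$ is one of the groups of \cite[Table 1]{HM}.
\item[(F3)] Let $T\subset L$ be primitive and put $B=(L^\vee\cap T^\vee)/T\subset A_T$. Then $B$ embeds isometrically in $A_L$. If $\Gamma$ is the graph of this embedding, then $q_{T^\perp}$ is the form induced by $q_L\oplus(-q_T)$ on $\Gamma^\perp/\Gamma$. The image of $L$ in $A_T$ is $B^\perp$ \cite[\S1.15]{Ni}.
\end{itemize}

In \cite[Table 1]{HM}, only one entry (no.~69) has a coinvariant lattice of rank $19$ and a group of order divisible by $960$. We call this lattice $S$. According to that table, $O_0(S)=M$, the map $O(S)\to O(q_S)$ is onto, and
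\begin{equation}\label{qS}
q_S=v\oplus\langle1/8\rangle\oplus\langle2/5\rangle .
\end{equation}
It is also the coinvariant lattice of $M$ on a complex K3 surface.

\begin{pro}\label{coinv}
If $M$ acts on $X$, then $\NS(X)_M\cong S$ and the Picard number $\rho$ is $20$ or $22$. If $\rho=20$, then $p\nmid\det\NS(X)$.
\end{pro}

\begin{proof}
The representation $H^2(X,\overline{\mathbb Q}_\ell)$ is faithful \cite[Theorem 1.4]{Ke}, has integral character \cite[Proposition 3.3]{DL}, and contains an invariant vector. So it is $\mathbf{15}\oplus E$, where $E$ is one of
$$\mathbf1^7,\qquad\mathbf1^3+\mathbf4,\qquad\mathbf1^2+\mathbf5,\qquad\mathbf1+\mathbf3+\mathbf3'.$$
A tame symplectic automorphism of order $3$ (resp.\ $5$) has trace $4$ (resp.\ $2$) on $H^2$ \cite{DKe}. Hence $E=\mathbf1^3+\mathbf4$, unless $p=3$ and $E$ is one of the last two.

Define $X$ and the action over a finitely generated field. Each non-trivial constituent of $H^2(1)$ has multiplicity one and is self-dual, so the Galois group acts on it by $\pm1$. By the Tate conjecture \cite{MP,KMP}, these constituents are algebraic. Thus $\rho\ge20$, and $\rho\neq21$ for every K3 surface.

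If $\rho=20$, then $X$ is ordinary, and the slope one summand of $H^2_{\rm cris}(X)$ is unimodular of rank $20$ and spanned by the solutions of $Fx=px$. Since $\NS(X)\otimes\Z_p$ is saturated in $H^2_{\rm cris}(X)$ \cite[3.5]{De}, it is the module of these solutions. So $p\nmid\det\NS(X)$. Moreover $M$ acts trivially on the transcendental part of $H^2(X,\Z_\ell)$ for all $\ell\neq p$, hence on $A_{\NS(X)}$. For $\rho=22$ the last assertion holds by (F1).

Therefore $T=\NS(X)_M$ satisfies $M\subset O_0(T)$. It has no roots, being orthogonal to an ample class. For $\ell\ne p$ the length of $A_T(\ell)$ is at most $22-\operatorname{rank}T$. The length of $A_T(p)$ is at most the rank of the invariants in $T$ of any subgroup of order prime to $p$. This gives the bound $3$ for $p=2$ (take an element of order $5$) and the bound $2$ for odd $p$ (take a Sylow $2$-subgroup). So (F2) applies. In the two extra cases for $p=3$, an element of order $3$ would have trace $3$ on $\Lambda$, whereas the possible traces are $6,0,-3,-12$. Hence $T$ has rank $19$, and $T\cong S$.
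\end{proof}

\begin{lemma}\label{short}
\begin{itemize}
\item[(a)] Let $T$ be negative definite without roots, and let $K\subset O_0(T)$ with $T^K=0$. If $\xi\in T^\vee$ has a $K$-orbit of length $n$, then $-\xi^2\ge2-2/n$. In particular $-\xi^2\ge8/5$ for $0\ne\xi\in S^\vee$.
\item[(b)] Let $\delta=\delta_S+\delta'$ be a root of a lattice containing $S$, with $\delta'^2<0$. Then either $\delta_S=0$ and $\delta'^2=-2$, or $-\delta'^2\in\{2/5,\,1/8,\,1/10\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The elements $\eta$ of the orbit sum to zero, and $\xi-\eta\in T$. Hence $-2n\xi^2=-\sum_\eta(\xi-\eta)^2\ge4(n-1)$.

(b) If $\delta_S\ne0$, then $0<-\delta'^2\le2/5$ by (a). By \eqref{qS}, the number $-\delta'^2\equiv\delta_S^2$ lies in $\{0,\frac18,\frac12\}+\{0,\frac25,\frac35\}$ modulo $\Z$.
\end{proof}

\begin{theorem}\label{surfaces}
Let $M$ act on $X$. Put $L=\NS(X)$ and $N=L^M$, and let $B\subset A_S$ be as in {\rm(F3)}. Then one of the following holds.
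\begin{itemize}
\item[(1)] $p$ is odd, $\rho=20$ and $p\nmid\det L$.
\item[(2)] $p\ne2,5$, $X=X_p$ and $A_L=A_N(p)$.
\item[(3)] $p=5$, $X=X_5$, $A_L=A_S(5)\oplus A_N(5)$ and $q_N=v\oplus\langle-1/8\rangle\oplus\langle4/5\rangle$.
\item[(4)] $p=2$, $X$ is supersingular and $q_N=\langle-1/8\rangle\oplus\langle-2/5\rangle$. Either $\sigma=1$ and $B\cong v$, or $\sigma=2$ and $B$ is the $2$-torsion subgroup $A_S[2]$.
\end{itemize}
\end{theorem}

\begin{proof}
If $\rho=20$, then $N$ has rank $1$ and $p\nmid\det L$. For $p=2$ this would make $A_S(2)$ cyclic, so we are in case (1). Let $\rho=22$, so that $N$ has signature $(1,2)$. If $p\ne2,5$, then $A_N(p)=A_L$ and $2\sigma\le3$.

Let $p=5$. By (F3), the $5$-part of $q_N$ is either $q_L\oplus\langle-2/5\rangle$ or the complement of $\langle2/5\rangle$ in $q_L$. It is thus a quadratic space over $\F_5$ of dimension $1$ or $3$. Its determinant is a square, because those of $q_L$ and $\langle\pm2/5\rangle$ are non-squares. In dimension $3$ the lattice $N$ would be divisible by $5$ with $\det N=32\cdot5^3$, and this determinant would be the non-square $32$. So we are in case (3).

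Let $p=2$, and let $c$ generate $\langle1/8\rangle\subset A_S$. The $2$-part of $q_L\oplus(-q_S)$ is $\langle c\rangle\oplus E_0$, where $E_0=q_L\oplus v$. The group $\Gamma$ is killed by $2$ and does not contain $4c$. So it is the graph of a homomorphism from a subgroup of $E_0$ to $\langle4c\rangle$, and it is orthogonal to $c+f$ for some $f\in E_0$. The element $c+f$ generates a form isomorphic to $\langle-1/8\rangle$, whose complement is $2$-elementary and integer-valued. Hence $q_N=\langle-1/8\rangle\oplus E\oplus\langle-2/5\rangle$, with $E$ a sum of copies of $u$ and $v$.

Since $q_N$ has signature $-1$ modulo $8$, the form $E$ has signature $0$. Since $N$ has rank $3$, we get $E=0$ or $E=u$. If $E=u$, then $N\otimes\Z_2$ is the sum of $\langle-8\rangle$ and the hyperbolic plane scaled by $2$ \cite[Theorem 1.9.1]{Ni}. Its determinant is $32$ up to squares of units, while $\det N=32\cdot5$. So $E=0$. Finally $40=4^\sigma\cdot160/|B|^2$ gives $|B|=2^{\sigma+1}$, and $B\subset A_S[2]\cong(\Z/2)^3$.
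\end{proof}

\section{The examples of Kondo, Mukai and Brandhorst--Hashimoto}

In this section $p$ is odd. The surfaces $X_\Ko$, $X_\BH$, $X_\Muk$ in characteristic $0$ are Kummer surfaces of products of elliptic curves with complex multiplication. Their N\'eron--Severi lattices have determinants $-16$, $-80$, $-160$, and $H^2=40,8,4$ respectively \cite{BS}. We use the theorem of Matsusaka and Mumford \cite{MM}: an isomorphism between the generic fibres of two smooth polarized families of K3 surfaces over a discrete valuation ring extends to the families.

\begin{pro}\label{reduce}
Let $(\tilde X,G)$ be one of the three pairs, with $p\nmid\det\NS(\tilde X)$. Then $(\tilde X,H)$ has potentially good reduction as a polarized surface. The special fibre $(X,G)$ is unique up to isomorphism, $\NS(X)^G=\Z H$, and the index $m$ is unchanged.
\end{pro}

\begin{proof}
The abelian surface, and hence its Kummer surface, has good reduction over a finite extension. After flops we may assume that $H$ is nef and big on the special fibre $X$ \cite[Propositions 4.2 and 4.5]{LM}. The sublattice $T=\NS(\tilde X)$ of $\NS(X)$ is primitive, because the cokernel of specialization has only $p$-torsion and $p\nmid\det T$.

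Suppose that a root $\delta\in\NS(X)$ is orthogonal to $H$. Then $\delta\notin T$, so $X$ is supersingular and $\delta'=\delta-\delta_S$ is a non-zero vector of $T^\perp\otimes\Z_p$. This lattice has rank $2$ and discriminant group $A_{\NS(X)}$, so it is divisible by $p$. Thus $\delta'^2\in p\Z_p$, which contradicts Lemma~\ref{short}(b).

So $H$ is ample on $X$. By \cite{MM} the action extends and the special fibre is unique. Specialization preserves the action on $\ell$-adic cohomology, and also the order of the character on $2$-forms, since $p\nmid m$.
\end{proof}

\begin{pro}\label{lift}
Let $G\supsetneq M$ be a maximal finite subgroup of $\Aut(X)$. Assume that $\rho=20$, or that $p\ne5$ and $G_s=M$. Then $(X,G)$ is one of the pairs of Proposition~\ref{reduce}.
\end{pro}

\begin{proof}
We first find a $G$-stable sublattice $T\subset\NS(X)$ of rank $20$ and of determinant prime to $p$, containing a primitive $G$-invariant ample class $H$. If $\rho=20$, take $T=\NS(X)$. Otherwise we are in case (2) of Theorem~\ref{surfaces}, and we take $T=S\oplus\Z H$. An element of $G\setminus M$ acts on the plane $A_L=A_N(p)$ as a non-trivial rotation (see \S\ref{odd}), so it fixes no non-zero vector. If $p$ divided $H^2$, then $H/p$ would give such a vector, because the unimodular part of $N\otimes\Z_p$ has rank $1$. So $p\nmid\det T$.

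The deformation space of $X$ is $\operatorname{Spf}W(k)[[t_1,\dots,t_{20}]]$. Each element of a basis of $T$ imposes one equation, whose linear part modulo $p$ is the cup product with its Chern class in $H^1(X,\Omega^1_X)$ \cite{De}. These $20$ classes are independent, since their Gram matrix is invertible modulo $p$. So the deformation space of $(X,T)$ is $\operatorname{Spf}W(k)$. Therefore $G$ acts on the universal deformation, which $H$ makes algebraic.

On the geometric generic fibre $\tilde X$, every finite group containing $M$ has symplectic part $M$ and fixes $H$. By \cite{MM} it specializes into $\Aut(X,H)=G$. So $(\tilde X,G)$ is maximal, and it is one of the three pairs. Finally $T$ has finite index in $\NS(\tilde X)$, so $p\nmid\det\NS(\tilde X)$.
\end{proof}

\section{The superspecial examples in odd characteristic}\label{odd}

In this section $p$ is odd and $L=\NS(X_p)$. The period of $X_p$ is one of the two isotropic lines of $A_L\otimes k$. By the crystalline Torelli theorem (\cite{Og}, and \cite[\S5.1]{BL} for $p=3$), $\Aut(X_p)$ is the group of isometries of $L$ which preserve the ample cone and have determinant $1$ on $A_L$. We call a finite subgroup of $O(L)$ \emph{admissible} if it has determinant $1$ on $A_L$ and fixes a vector of positive square which is orthogonal to no root.

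\begin{lemma}\label{torelli}
Let $G\subset\Aut(X_p)$ be finite.
\begin{itemize}
\item[(a)] An admissible group containing $G$ is conjugate to a subgroup of $\Aut(X_p)$ by an element of $W(L)$ commuting with $G$.
\item[(b)] Assume that an isometry normalizing $G$ has determinant $-1$ on $A_L$. Then a subgroup of $\Aut(X_p)$ which is conjugate to $G$ in $O(L)$ is conjugate to $G$ in $\Aut(X_p)$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $W(L)$ acts trivially on $A_L$ and simply transitively on the chambers. So the element taking one $G$-stable chamber to another commutes with $G$. This gives (a). In (b) we may assume that the conjugating isometry has determinant $1$ on $A_L$, and we correct it by an element of $\pm W(L)$ in the same way.
\end{proof}

A finite symplectic group $K$ is \emph{saturated} if $K=O_0(L_K)$. By the Torelli theorem $O_0(L_K)$ always acts symplectically on $X_p$, and the symplectic part of a maximal finite group is saturated. Since $A_L$ has length $2$, (F2) applies to $L_K$.

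By \cite[Theorems 1.1 and 1.2]{OS}, a finite symplectic group on $X_p$ which contains $M$ is isomorphic to a subgroup of
\begin{equation}\label{OSlist}
\begin{gathered}
U_4(3)\ \ (p=3),\qquad 2^4{:}(3\times\AG_5){:}2\ \ (p=5),\\
L_3(4).2_2\ \text{ or }\ 2^4{:}\AG_7\ \ (p=7),\qquad M_{22}\ \ (p=11),\\
L_3(4),\ \ 2^4{:}\AG_6\ \text{ or }\ 2^4{:}\SG_5\ \ (p\ge13).
\end{gathered}
\end{equation}
Indeed, the other maximal groups in \cite{OS} have no subgroup of order $960$. By the same theorems, the groups listed for $p\le11$ do act, and the last three act when $21$, $6$, $10$ respectively is a non-square modulo $p$.

\subsection{The case $p\ne5$}

\begin{pro}\label{big}
Let $p\ne2,5$. The maximal finite subgroups $G\subset\Aut(X_p)$ with $G_s\supsetneq M$ are those of rows $7$, $8$ and $11$--$17$. Each row gives one conjugacy class.
\end{pro}

\begin{proof}
\emph{Step 1: the symplectic part.} Let $K\supsetneq M$ be a saturated symplectic group, and put $S'=L_K$ and $N'=L^K$. By \eqref{OSlist} and the lists of maximal subgroups in \cite{At}, $K$ is one of the seven groups below. (The subgroup $2^4{:}\AG_5$ of $U_4(2)\subset U_4(3)$ is not $M_{20}$.) The length of $A_{S'}(2)$ is at most $22-\operatorname{rank}S'$. Under this condition \cite[Table 1]{HM} has one entry for each group, and in each case $O(S')\to O(q_{S'})$ is onto.
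$$\begin{array}{ll@{\qquad\qquad}ll}
\multicolumn{2}{l}{\operatorname{rank}S'=20}&\multicolumn{2}{l}{\operatorname{rank}S'=21}\\
K&A_{S'}&K&A_{S'}\\\hline
L_3(4)&v\oplus\Z/21&U_4(3)&\Z/4\oplus(\Z/3)^2\\
2^4{:}\AG_6&\Z/4\oplus\Z/24&L_3(4).2_2&\Z/84\\
2^4{:}\SG_5&\Z/4\oplus\Z/40&2^4{:}\AG_7&\Z/56\\
&&M_{22}&\Z/44
\end{array}$$

Every symplectic action of one of the three groups on the left has a coinvariant lattice of rank $20$. For $L_3(4)$ and $2^4{:}\AG_6$ this follows from the restriction $\mathbf{15}+\mathbf4+\mathbf1^3$ of $L$ to $M$. An element of $2^4{:}\SG_5\setminus M$ acts on $N$ as an involution which is trivial on the plane $A_N(p)$, hence as a reflection. None of the three groups contains another, so these actions are saturated.

\smallskip
\emph{Step 2: rank $21$.} Here $N'=\Z H$, and the finite group to consider is $G=\Aut(X_p,H)$. If $A_{S'}$ is cyclic, then $p$ divides its order. As $A_{N'}$ is cyclic, (F3) gives $A_L=A_{S'}(p)\oplus A_{N'}(p)$ and $H^2=|A_{S'}|$. Then $G$ fixes a line of $A_L$ pointwise, so $G=K$.

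If $K=U_4(3)$, then (F3) gives $A_L=A_{S'}(3)$ and $H^2=4$. We have $[G:K]\le|SO(A_L)|=4$, with equality for the group $\mathrm{PGU}_4(3)$ of the Fermat quartic.

In all cases the surjectivity in Step 1 shows that the gluing of $S'$ and $N'$ is unique. It also gives an isometry fixing $H$ with determinant $-1$ on $A_L$. By Lemma~\ref{torelli}(b) we obtain rows 7, 11, 12 and 14, once each.

\smallskip
\emph{Step 3: rank $20$, uniqueness of $K$.} Put $d=|A_{S'}|\in\{84,96,160\}$. If $p\nmid d$, then $A_L=A_{N'}(p)$. If $p\mid d$, then $A_L=A_{S'}(p)\oplus A_{N'}(p)$ by (F3), since $A_{N'}$ has length at most $2$. In both cases $q_{N'}$ is determined by $K$ and $p$. Moreover the quadratic form of $N'$ is $4p\varphi$ in the first case and $4\varphi$ in the second, where $\varphi$ is an integral binary form of discriminant $d/4$. So $\varphi$ is equivalent to one of
$$\pm(x^2+xy-5y^2),\qquad\pm(x^2-6y^2),\qquad x^2-10y^2\ \text{ or }\ 2x^2-5y^2 .$$
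The two forms of each discriminant lie in different genera. Hence $N'$ is determined, and so is the gluing.

Every isometry of $N'$ extends to an isometry of $L$ normalizing $K$. If $p\nmid d$, a reflection of $N'$ has determinant $-1$ on $A_L$. If $p\mid d$, the same is true of an isometry of $S'$ acting by $-1$ on $A_{S'}(p)$ and trivially on the rest of $A_{S'}$, extended by the identity of $N'$. So $K$ is unique up to conjugacy in $\Aut(X_p)$. In particular, for $p=3,7,11$ it lies in a group of Step 2, by \eqref{OSlist}, and it is not maximal.

Let $p\nmid d$. Since $A_L\cong N'/pN'$ is anisotropic, $d$ is a non-square modulo $p$. A finite group $G$ with $G_s=K$ fixes a primitive vector of $N'$, hence a line of $A_L$ pointwise, so $G=K$. This gives rows 15--17.

\smallskip
\emph{Step 4: rank $20$, extensions for $p\mid d$.} Let $G$ be maximal with $G_s=K\ne G$. An element $g\in G\setminus K$ preserves the two lines $A_{S'}(p)$ and $A_{N'}(p)$, so it acts on $A_L$ by $-1$. It therefore acts on $N'$ as the reflection in a primitive vector $r$ with $p\mid r^2$, and it fixes a primitive ample class $H\in r^\perp$. This reflection determines $g$ modulo $K$. Conversely, every such reflection extends to an isometry acting on $A_L$ by $-1$.

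By Step 3, $N'$ contains a vector of square $4$ if $p=3$, and one of square $84$ if $p=7$. This determines $\varphi$, as one sees modulo $3$. The group $O^+(N')$ is infinite dihedral, so it has two conjugacy classes of reflections. They are as follows.
$$\begin{array}{lllll}
p&K&\varphi&\multicolumn{2}{l}{(H^2,r^2)}\\\hline
3&L_3(4)&x^2+xy-5y^2&(4,-84)&(28,-12)\\
3&2^4{:}\AG_6&x^2-6y^2&(4,-24)&(12,-8)\\
7&L_3(4)&-(x^2+xy-5y^2)&(84,-4)&(12,-28)
\end{array}$$
The vectors of square $4$ in $N'$ form one orbit under $O(N')$, and their stabilizer in $O_0(L)$ is $U_4(3)$. They are thus excluded by $G_s=K$. The condition $p\mid r^2$ leaves $(28,-12)$ for $p=3$ and $(12,-28)$ for $p=7$, both with $K=L_3(4)$.

In these two cases the group $G$ is admissible. Indeed, let $\delta$ be a root orthogonal to $H$. Then $\delta_{N'}$ is a non-zero multiple of $r$, and $p$ divides $r\cdot\delta$ because $L\otimes\Z_p=(S'\oplus N')\otimes\Z_p$. So $-\delta_{N'}^2\ge p^2/|r^2|\ge3/4$. But $\delta_{S'}\ne0$, as $N'$ has no roots, and the proper subgroups of $L_3(4)$ have index at least $21$. So Lemma~\ref{short}(a) gives $-\delta_{N'}^2\le2/21$, a contradiction.

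Hence $G$ acts on $X_p$, and it is unique up to conjugacy by Lemma~\ref{torelli}(b) and Step 3. It is maximal, because its value of $H^2$ does not occur in Step 2.

It remains to name $G$. As $S'$ is absolutely irreducible, the group
$$O(S')/\pm K=(O(v)\times\{\pm1\}^2)/\pm1$$
of order $12$ embeds in $\operatorname{Out}(K)$, so it is equal to it. The reflections above act on $v$ as transpositions, so they give non-central involutions of $\operatorname{Out}(K)$. The reflection $(84,-4)$, which gives $L_3(4).2_2$, has equal signs on the $3$-part and the $7$-part of $A_{S'}$. Our two elements $g$ have opposite signs there. They belong to the other non-central class, which is $2_3$. This gives rows 8 and 13.
\end{proof}

\subsection{The case $p=5$}

\begin{pro}\label{five}
The maximal finite subgroups of $\Aut(X_5)$ containing $M$ are those of rows $9$ and $10$. Each row gives one conjugacy class.
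\end{pro}

\begin{proof}
Let $G\supset M$ be finite. By \eqref{OSlist}, $M$ is the last term of the derived series of $G_s$, so it is normal in $G$. By Theorem~\ref{surfaces}(3), the lattice $N(1/2)$ is even and indefinite of rank $3$, with cyclic discriminant group. It is therefore unique in its genus \cite[Corollary 1.13.3]{Ni}. Comparing discriminant forms gives
$$N=\{x\in\Z^3\mid x_0\equiv x_1\bmod2\},\qquad x^2=x_0^2-5x_1^2-8x_2^2.$$
The vectors
$$r_1=(2,0,1),\quad r_2=(1,1,0),\quad r_3=(0,0,-1),\quad r_4=(0,-2,0),$$
of squares $-4,-4,-8,-20$, define reflections $s_1,\dots,s_4$ of $N$. They bound the quadrilateral
$$\Delta:\qquad0\le5x_1\le x_0,\qquad0\le4x_2\le x_0 .$$
It has angle $\pi/3$ at the vertex $H_1=(20,4,5)\perp r_1,r_2$, of square $120$. Its other angles are right angles. One of them is at $H_2=(4,0,1)\perp r_1,r_4$, of square $8$.

On $\Delta$ we have $x^2\ge3x_0^2/10$, so $(2,0,0)$ is the only vector of square $4$ in $\Delta\cap N$. Its stabilizer is $\langle s_3,s_4\rangle$. Hence $O^+(N)$ is the reflection group with fundamental domain $\Delta$.

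Let $\mathcal N$ be the group of elements of $O^+(L)$ which normalize $M$ and have determinant $1$ on $A_L=A_S(5)\oplus A_N(5)$, so that they act there by $\pm1$. Since $O(S)/M=O(q_S)$, restriction gives $\mathcal N/M\cong O^+(N)$. The lifts of $s_1,s_2,s_3$ act on $A_L$ by $1$, and those of $s_4$ by $-1$.

No ample class in $N$ is orthogonal to a conjugate of $r_3$. Otherwise $M$ and a lift of the corresponding reflection would generate a symplectic group whose coinvariant lattice has rank $20$ and determinant $20$. By (F2), $\Lambda$ would contain a sublattice of rank $4$ and determinant $20$. But a definite lattice of rank $4$ and minimum $4$ has determinant at least $64$. So, up to conjugacy in $\mathcal N$, the group $G$ fixes a point of $\Delta$ outside $r_3^\perp$. It is then contained in the stabilizer $G_1=M.\SG_3$ of $H_1$ or in the stabilizer $G_2=M.2^2$ of $H_2$.

Both groups are admissible. Indeed, if a root $\delta$ is orthogonal to $H_i$, then $\delta_N$ is $5$-integral, and $\delta_S\ne0$ because $N$ has no roots. By Lemma~\ref{short}(b), $\delta_N^2=-1/8$. Then $8\delta_N\in N$ has square $-8$ and defines a reflection fixing $H_i$. But the reflections fixing $H_1$ or $H_2$ come from primitive vectors of square $-4$ or $-20$.

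By Lemma~\ref{torelli}(a), the maximal groups are therefore conjugates of $G_1$ and $G_2$ in $O(L)$, and both occur. The group $G_1$ is symplectic of order $5\,760$, so it is the group in \eqref{OSlist}. Uniqueness follows from Lemma~\ref{torelli}(b), since the gluing of $S$ and $N$ is unique and some isometry of $S$ acts by $-1$ on $A_S(5)$ and trivially on $A_S(2)$.
\end{proof}

\section{The examples in characteristic $2$}

In this section $p=2$, and no Torelli theorem is used. Put $F=x^4y+xy^4$.

\subsection{A family of double planes}
Consider the sextic in $\PP(1,1,1,3)$ given by
\begin{equation}\label{sextic}
z^2+\mu w^3z=wF(x,y)+\lambda w^4xy .
\end{equation}
If $\mu\ne0$, we can rescale so that $\mu=1$. The only singularities are then five nodes, over the points $w=F=0$. The minimal resolution is the K3 surface $Y_\lambda$. Let $h$ be the pull-back of a line, and put $\Gamma_\lambda=\Aut(Y_\lambda,h)$.

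We record one computation, in the chart $w=1$. Modulo the polynomials $b^2+\mu b$ we have $ax^4\equiv\mu^{3/2}a^{1/4}x$. So the translation by $(a_1,a_2)$ changes $F+\lambda xy$ by
\begin{equation}\label{theta}
\theta(a_2)x+\theta(a_1)y,\qquad\theta(a)=a^4+\lambda a+\mu^{3/2}a^{1/4}.
\end{equation}
The additive map $\theta:k\to k$ is onto. If $\mu\neq0$, its kernel has $16$ elements.

\begin{pro}\label{family}
We have $(Y_\lambda,h)\cong(Y_{\lambda'},h)$ if and only if $\lambda^5=\lambda'^5$. The group $\Gamma_\lambda$ contains a copy of $M$. It is $[2^9].\AG_5$ with $m=1$ if $\lambda\ne0$, and $[2^9].(\AG_5\times5)$ with $m=5$ if $\lambda=0$.
\end{pro}

\begin{proof}
A polarized isomorphism preserves the line $w=0$. It therefore consists of an affine map $\gamma$ of the plane, with linear part $A$, and a substitution $z\mapsto z+b(x,y)$, such that
$$(F+\lambda'xy)\circ\gamma=F+\lambda xy+b^2+b .$$
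Then $\deg b\le2$ and $F\circ A=F$, that is, $A\in\mu_5\times\SL_2(4)$. The left side has no term in $x^2y^2$, so $b$ has no term in $xy$, and $\lambda=\lambda'\det A$.

Conversely, for each such $A$, formula \eqref{theta} gives exactly $2^8$ choices of $\gamma$. Each has two choices of $b$. The $2$-form $dx\wedge dy$ is multiplied by $\det A$. This proves everything except the existence of $M$.

Choose $s\ne0$ with $(1+s^3)^5=\lambda^5s^{12}$, and choose $t$ with $t^4+t=s^2=:\mu$. Put $\xi=x^4+x$ and $\eta=y^4+y$. The substitution $z=Z+x^2y^2+sxy$ turns
\begin{equation}\label{lang}
Z^2+\mu Z=\xi\eta
\end{equation}
into $z^2+\mu z=F+(1+s^3)xy$, which is $Y_\lambda$ after rescaling. The group $\F_4^2$ acts on \eqref{lang} by translating $(x,y)$. A matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(4)$ acts by
$$(x,y,Z)\longmapsto(a^2x+b^2y+abt,\ \ c^2x+d^2y+cdt,\ \ Z+ac\,\xi+bd\,\eta+bc\,\mu).$$
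Indeed, this is conjugation on the off-diagonal entries $(x,y)$ of a matrix of trace $t$. It is also conjugation on the matrix $\left(\begin{smallmatrix}Z&\xi\\\eta&Z+\mu\end{smallmatrix}\right)$, whose determinant is the equation \eqref{lang}. These maps preserve $h$ and generate $\F_4^2\rtimes\SL_2(4)$.
\end{proof}

\subsection{The invariant nef cone}
We recall the following from \cite[\S\S3--4]{DKo}. The surface $X_2$ is the resolution of \eqref{sextic} for $(\mu,\lambda)=(0,1)$. It contains $42$ smooth rational curves, which form the incidence graph of the points and lines of $\PP^2(\F_4)$. The $21$ ``points'' are the curves contracted by $h$. The $21$ ``lines'' are those contracted by $h'=\frac12(5h-\sum\text{points})$. The group of automorphisms permuting the $42$ curves is $\PGL_3(4).2$. It has $m=3$, and it fixes the ample class $h+h'$ of square $14$.

Put $L'=\NS(X_2)$. We call \emph{mirrors} the hyperplanes orthogonal to the roots of $L'$ and to the vectors of square $-1$ of $L'^\vee$. They are reflection hyperplanes of $L'$. The chamber $D$ containing $h+h'$ has $168$ walls of the second kind, and its walls of the first kind are the $42$ curves.

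Let $M\subset L_3(4)$ be the stabilizer of a line $C$. Its other orbits are the five points $Q_i$ on $C$, the sixteen other points $P_i$, and the twenty other lines $R_j$. Denote the orbit sums by $Q$, $P$, $R$. The four classes
$$h=2C+Q,\qquad5C+2Q,\qquad P+2R=8h',\qquad2Q+R$$
are nef, being non-negative on their components. They are orthogonal to the pairs $(Q,P)$, $(P,C)$, $(C,R)$, $(R,Q)$ respectively. So the $M$-invariant nef cone of $X_2$ is the quadrilateral $\Pi$ spanned by these classes. Its sides are orthogonal to $Q$, $P$, $C$, $R$.

No mirror of the second kind meets the positive cone of $N=L'^M$. Indeed, suppose that $\xi\in L'^\vee$ has square $-1$ and is orthogonal to a positive vector of $N$. Then $\xi_S=0$ by Lemma~\ref{short}(a). So $\xi$ is orthogonal to $L'^\vee\cap S^\vee$, which maps onto $A_{L'}$ by Theorem~\ref{surfaces}(4). Hence $\xi\in L'$, which is absurd.

It follows that the interior of $\Pi$ lies in the interior of $D$. Also, the only mirrors meeting the open side $P^\perp$ are the $P_i^\perp$, because such a mirror must contain both $h$ and $5C+2Q$.

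\begin{pro}\label{cone}
Let $M$ act on a K3 surface $X$ in characteristic $2$. Then $X$ contains exactly one $M$-stable smooth rational curve $C$, and exactly one $M$-orbit $\{Q_1,\dots,Q_5\}$ of five disjoint smooth rational curves. We have $C\cdot Q_i=1$, and $h=2C+\sum Q_i$ is nef of square $2$. Moreover:
\begin{itemize}
\item[(a)] If $\sigma=1$, then $h$ contracts $21$ curves, and every finite group $G\supset M$ permutes the $42$ curves determined by $h$ as above.
\item[(b)] If $\sigma=2$, then $h$ contracts only the $Q_i$, and every finite group $G\supset M$ fixes $h$.
\end{itemize}
\end{pro}

\begin{proof}
Put $L=\NS(X)$. By Theorem~\ref{surfaces}(4) and \cite[Corollary 1.13.3]{Ni}, the lattice $N$ is unique up to isometry. If $\sigma=1$, then $L$ is obtained by gluing $S$ and $N$ along an anti-isometry $B^\perp\to A_N$, where $A_S=B\oplus B^\perp$. Any two such gluings differ by an element of $O(q_S)$, which lifts to $O(S)$. So $(L,M)\cong(L',M)$.

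If $\sigma=2$, then $A_L$ has five non-zero isotropic elements, and $O(q_L)\cong\SG_5$ permutes them. Exactly one of them comes from $B$. Each of the other four defines an overlattice of index $2$ in which $S$ is still primitive. By the previous paragraph, we may identify this overlattice, with its action of $M$, with $L'$. The image of $L$ in $A_S$ is $B^\perp=2A_S$, so
$$L=\{x\in L'\mid20x_N\in N\}.$$
Thus $C$, the $Q_i$ and the $R_j$ belong to $L$. The $P_i$ do not, because $(P/16)^2=-1/8$.

In both cases we change the identification by an element of $\pm W(L')$ commuting with $M$, so that a general $M$-invariant ample class of $X$ lies in $\Pi$. For $\sigma=1$ the invariant nef cone of $X$ is then $\Pi$. For $\sigma=2$, let $s$ be the product of the reflections in the $P_i$. It commutes with $M$, preserves $L$, and fixes $C$ and the $Q_i$. The quadrilateral $\Pi\cup s\Pi$ is bounded by $C$, $Q$, $R$, $sR$, and no root of $L$ vanishes on its interior. So it is the invariant nef cone.

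In either case, the roots in the four bounding orbits define walls of the nef cone of $X$, so they are smooth rational curves. There is no other orbit of disjoint smooth rational curves: its sum would lie in the quadrilateral and have negative square. This proves the assertions about $C$, the $Q_i$ and the curves contracted by $h$.

Now let $G\supset M$ be finite, with an invariant ample class $H$. If $\sigma=1$, then $H$ is in the interior of $D$. So $G$ preserves $D$ and permutes its $42$ root walls.

Let $\sigma=2$. By (F1), the cyclic group $G/G_s$ embeds in $\SG_5$, and its order is odd. If this order is $1$ or $3$, then $G$ fixes at least two isotropic elements, and we choose $L'$ to be stable under $G_1=G$. If it is $5$, we put $G_1=G_s$. It is enough to show that $G_1$ fixes $h$, because a group of order $5$ acts trivially on $L^{G_s}$, which has rank at most $3$.

Applying $s$ if necessary, we may assume that $H$ lies in the interior of $\Pi$ or on its open side $P^\perp$. Let $g\in G_1$. In the first case $g$ preserves $D$. It permutes the $P_i$, which are the root walls of $D$ not belonging to $L$. In the second case $g$ permutes the $\pm P_i$. After composition with reflections in some of the $P_i$, all of which fix $h$, it preserves $D$ and permutes the $P_i$. In both cases we get an isometry of the incidence graph which preserves the set of points. So $g$ fixes $h$.
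\end{proof}

\subsection{Equations}

\begin{pro}\label{equations}
With the notation of Proposition~\ref{cone}, $(X,h)$ is isomorphic to $(X_2,h)$ if $\sigma=1$, and to some $(Y_\lambda,h)$ if $\sigma=2$.
\end{pro}

\begin{proof}
We have $h^0(h)=3$ \cite[Chapter 2]{Hu}. The group $M$ acts non-trivially on $C$, so it has no fixed point there. Suppose that $|h|$ has a base point. Since $h\cdot Q_i=0$, it has one on $C$. Since $h\cdot C=1$, the curve $C$ is then a fixed component. So are the $Q_i$, as $(h-C)\cdot Q_i<0$. This leaves $h^0(h)=h^0(C)=1$, which is false.

So $X$ is the resolution of a double plane $z^2+gz=f$ with rational double points, where $g$ is a cubic and $f$ is a sextic. Let $w=0$ be the image of $C$, and work in the chart $w=1$. As $M$ is perfect, each of its elements acts by an affine map $\gamma$ and a substitution $z\mapsto z+b$, with
$$g\circ\gamma=g,\qquad f\circ\gamma=f+b^2+gb .$$
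The linear parts form a non-trivial quotient of $M$ in $\SL_2(k)$. The $2$-subgroups of $\SL_2(k)$ are abelian, so this quotient is $\AG_5$, and we may take it to be $\SL_2(4)$. Its smallest orbit on $\PP^1$ is $\PP^1(\F_4)$, and the others have at least $12$ points. So it has no non-zero invariant form of degree $1$ to $4$, and its invariant quintics are the multiples of $F$.

Looking at the leading form of $g$, we see that $g=\mu$ is constant. Let $f_i$ be the part of $f$ of degree $i$. Since $C$ maps isomorphically onto the line $w=0$, the form $f_6$ is a square, and we remove it by changing $z$. Then $\deg b\le2$. The form $f_5$ is invariant, and it is non-zero because the double plane is normal. So we may assume $f_5=F$.

Now $F\circ\gamma-F$ and $b^2+\mu b$ have no cubic terms, and their quartic terms are squares. So $f_4$ is invariant modulo squares. Writing $f_4\equiv xy(ax^2+a'y^2)$, we see that $df_4=(ax^2+a'y^2)(x\,dy+y\,dx)$ is invariant. Hence $a=a'=0$, and we remove $f_4$. Then $f_3$ is invariant, so $f_3=0$. We remove the squares in $f_2$ by changing $z$, and the linear terms by \eqref{theta}.

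We have reached equation \eqref{sextic}. The case $\mu=\lambda=0$ has a singularity which is not a rational double point. If $\mu=0$ we may rescale to $\lambda=1$, and $h$ contracts $21$ curves. If $\mu\neq0$ it contracts five. We conclude by Proposition~\ref{cone}.
\end{proof}

\section{Final Remarks}

\begin{proof}[Proof of Theorem~\ref{main}]
For $p=0$ this is the result of \cite{BS,BH}.

Let $p$ be odd. By Theorem~\ref{surfaces} and Propositions~\ref{lift}, \ref{big} and \ref{five}, a maximal pair is either one of rows 7--17, each of which occurs once, or one of the reductions of Proposition~\ref{reduce}. These reductions exist for all odd $p$, except for $X_\BH$ and $X_\Muk$ when $p=5$.

It remains to decide when such a reduction $(X,G)$ is maximal. A maximal finite group containing $G$ is non-symplectic and has the same invariant class $H$. Comparing the values of $H^2$, we see that it equals $G$, unless $p=3$ and $H^2=4$. In that case Mukai's quartic
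$$x^4+y^4+z^4+t^4+12xyzt=0$$
reduces to the Fermat quartic, and $G$ is strictly contained in $\mathrm{PGU}_4(3)$. This gives rows 1--3.

Let $p=2$. By Propositions~\ref{cone} and \ref{equations}, every finite group containing $M$ is contained in the group of one of the pairs $(X_2,\PGL_3(4).2)$ or $(Y_\lambda,\Gamma_\lambda)$. On $Y_\lambda$ the divisor of $w$ is $2C+\sum Q_i$, where $C$ and the set of the $Q_i$ are stable under $\Gamma_\lambda$. So for every copy of $M$ in $\Gamma_\lambda$, the class $h$ of Proposition~\ref{cone} is the given polarization. It follows that $Y_\lambda$ has Artin invariant $2$, that $\Gamma_\lambda$ is maximal, and that isomorphisms of pairs preserve $h$. In the same way $\PGL_3(4).2$ is maximal. Proposition~\ref{family} now gives rows 4--6.
\end{proof}

\begin{cor}
The largest order of a finite group which contains $M_{20}$ and acts on a K3 surface in characteristic $p$ is
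$$153\,600,\quad13\,063\,680,\quad5\,760,\quad40\,320,\quad443\,520$$
for $p=2,3,5,7,11$ respectively. For $p\ge13$ it is $20\,160$ if $(21/p)=-1$, it is $5\,760$ if $(21/p)=1$ and $(6/p)=-1$, and it is $3\,840$ otherwise.
\end{cor}

By \cite[Theorem 1.1]{OS}, every tame finite symplectic group acts on $X_p$. This fails for wild groups in characteristic $2$.

\begin{cor}
In characteristic $2$, the symplectic part of $\Gamma_\lambda$ does not act on the superspecial K3 surface.
\end{cor}

\begin{proof}
It contains $M$, and its order $30\,720$ does not divide $120\,960$.
\end{proof}

\begin{remark}
In \cite{BS} a group is called maximal if it is not isomorphic to a proper subgroup of a finite group acting on some K3 surface. Over a fixed field, such a group is maximal in $\Aut(X)$ whenever it acts on $X$. So Theorem~\ref{main} also gives the analogue of \cite[Theorem 6.3]{BS} in every characteristic: such a group, if it contains $M_{20}$, appears in the table.
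\end{remark}

\end{document}
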